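\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ut}[3]{\left(\begin{smallmatrix} #1 & #2 \\ 0 & #3 \end{smallmatrix}\right)}

\begin{document}
\title[Free Objects of Intermediate Size]{Free Objects of Intermediate Size in Triangular Matrix Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the size of the free object of rank $k$ in the variety generated by the monoid of $n \times n$ upper triangular matrices over a finite commutative semiring, where $n \geq 2$. We show that it is doubly exponential in $k$ unless $n=2$ and all subgroups are nilpotent, in which case it is at most $2^{2^{k^{1-\delta}}}$ for some $\delta>0$. For a certain $20$-element semiring it is also at least $2^{2^{\sqrt{k}}}$. Thus finite monoids can have free spectra of intermediate growth, and the Higman--Neumann gap theorem for finite groups does not extend to them. The upper bound rests on a decomposition theorem for bilinear maps, which also improves the bound of Bhowmick, Dvir and Lovett on matching vector families by a power in the exponent. Finally, we give a counterexample to Seif's conjecture on the free spectra of finite monoids.
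\end{abstract}

\maketitle

The monoids $UT_n(S)$ of upper triangular matrices over semirings are a rich source of semigroup varieties; see \cite{HLV} for a recent survey. Their identities were described in terms of polynomial functions by Daviaud, Johnson and Kambites \cite{DJK} for the tropical semiring, and by Johnson and Fenner \cite{JF} for commutative semirings in general. Kambites \cite{Kambites} turned this description into an explicit representation of the free objects in the variety generated by $UT_n(S)$. He determined exactly when the free objects of finite rank are finite, and proposed further study of those arising in prime characteristic. Here we ask how large the free objects are when $S$ is finite.

The \textit{free spectrum} of a finite monoid $M$ is the function $f_M$ which sends $k$ to the size of the free object of rank $k$ in the variety generated by $M$. For groups there is a classical gap theorem, due to Higman \cite{Higman} and Neumann \cite{Neumann}: $\log f_G(k)$ is bounded by a polynomial in $k$ if $G$ is nilpotent, and grows exponentially otherwise. Seif \cite{Seif} began the search for a corresponding theorem about monoids. He showed that a finite monoid whose free spectrum is not doubly exponential has nilpotent subgroups and lies in the pseudovariety $\mathbf{EDA}$. (The latter means that, in the subsemigroup generated by the idempotents, every regular element is idempotent.) He conjectured that these two conditions are also sufficient, and Dolinka \cite{Dolinka} confirmed this for completely regular monoids. We know of no earlier example of a finite semigroup whose free spectrum lies strictly between the two regimes found in groups.

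We show that triangular matrices provide such examples. Theorem~\ref{thm_dichotomy} determines exactly which monoids $UT_n(S)$, with $S$ finite and commutative, have doubly exponential free spectrum, and gives a much smaller upper bound for all the others. In particular Seif's conjecture holds for $2 \times 2$ triangular matrices. Theorem~\ref{thm_intermediate} then exhibits a $60$-element inverse monoid $M$ of triangular matrices, with abelian subgroups, such that
$$2^{2^{\sqrt{k}}} \ \leq \ f_M(k) \ \leq \ 2^{2^{k^{1-\delta}}}$$
for some $\delta > 0$ and all large $k$. So there is no gap theorem for finite monoids, or even for finite inverse monoids.

The lower bound is elementary, but the upper bound requires additive combinatorics. This is to be expected, since the free objects in question encode the \textit{matching vector families} used to construct locally decodable codes (Example~\ref{example_idempotent}). Bhowmick, Dvir and Lovett \cite{BDL}, building on Ben-Sasson, Lovett and Ron-Zewi \cite{BLR}, showed that the polynomial Freiman--Ruzsa conjecture implies a bound of $2^{O(k/\log k)}$ on the size of a matching vector family in $\Z_q^k$, for fixed $q$. That conjecture is now a theorem of Gowers, Green, Manners and Tao \cite{GGMT}. Our argument uses the same two ingredients, repeated sums and the Freiman--Ruzsa theorem, but applies the latter at every scale rather than at a single one. This replaces $k/\log k$ by $k^{1-\delta}$ (Theorem~\ref{thm_partition} and Corollary~\ref{cor_matching}).

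Outside the triangular setting Seif's conjecture turns out to be false: Theorem~\ref{thm_seif} gives an inverse monoid of partial permutations of $12$ points which has abelian subgroups and a doubly exponential free spectrum. The construction combines two familiar ideas. Sums modulo $3$ of parities express arbitrary functions, a fact exploited for programs over groups in \cite{BST} (see \cite{TT} for programs over monoids), and intermediate results can be erased by running a computation backwards \cite{Bennett}.

There are four sections. Section~\ref{sec_spectra} fixes notation, disposes of the case $n \geq 3$, and reduces the case $n=2$ to counting sums of monomials on finite abelian groups. Section~\ref{sec_rectangles}, which involves no semigroup theory, proves the decomposition theorem for bilinear maps. Section~\ref{sec_two} applies it to $2 \times 2$ matrices, and Section~\ref{sec_applications} contains the examples.

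\section{Free Spectra and Triangular Matrices}\label{sec_spectra}

We write $[k]$ for $\lbrace 1, \dots, k \rbrace$, and $\log$ for the logarithm to base $2$. Semirings have distinct elements $0$ and $1$. A \textit{subgroup} of a monoid is a subsemigroup which is a group; its identity need not be that of the monoid.

Let $M$ be a finite monoid. Two words over $[k]$ represent the same element of the free object in the monoid variety generated by $M$ exactly if they induce the same function $M^k \to M$, so $f_M(k)$ is the number of such \textit{word functions}. (The free object in the corresponding semigroup variety has $f_M(k)$ or $f_M(k)-1$ elements.) Hence $f_M$ is non-decreasing, $f_M(k) \leq |M|^{|M|^k}$, and $f_N \leq f_M$ whenever $N$ is a submonoid or subgroup of $M$.

We call $f_M$ \textit{log-polynomial} if $\log f_M(k)$ is bounded by a polynomial, and \textit{doubly exponential} if $\log f_M(k) \geq 2^{ck}$ for some $c>0$ and all large $k$. We call it \textit{intermediate} if $\log f_M(k)$ grows faster than every polynomial and $\log\log f_M(k) = o(k)$. From the Higman--Neumann theorem we shall use only the fact that a finite non-nilpotent group has doubly exponential free spectrum \cite{Neumann}.

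For the rest of this section $S$ is a finite commutative semiring.

\begin{proposition}\label{prop_three}
If $n \geq 3$ then $UT_n(S)$ has doubly exponential free spectrum.
\end{proposition}
\begin{proof}
Since $UT_3(S)$ embeds in $UT_n(S)$ we may take $n=3$. We use letters $x_1, \dots, x_k, y$. For $J \subseteq [k]$ put $x_J = \prod_{j \in J} x_j$, and for a family $\mathcal{A}$ of $\lfloor k/2 \rfloor$-element subsets of $[k]$ put $w_{\mathcal{A}} = y \prod_{J \in \mathcal{A}} (x_J y)$. Given $I \subseteq [k]$ with $|I| = \lfloor k/2 \rfloor$, substitute the identity matrix for $x_j$ if $j \in I$, the matrix $\diag(1,0,1)$ for $x_j$ if $j \notin I$, and
$$\begin{pmatrix} 1 & 1 & 0 \\ 0 & 0 & 1 \\ 0 & 0 & 1 \end{pmatrix}$$
for $y$. The $(1,3)$ entry of the value of $w_{\mathcal{A}}$ counts the $J \in \mathcal{A}$ with $J \subseteq I$, so it is $1$ if $I \in \mathcal{A}$ and $0$ otherwise. Distinct families therefore give distinct word functions, and there are $2^{\binom{k}{\lfloor k/2 \rfloor}}$ families.
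\end{proof}

We turn to $n=2$. Fix an integer $q \geq 2$ such that
$$s^{2q} = s^q \quad \textrm{ and } \quad 2qs = qs \qquad \textrm{ for all } s \in S.$$
Every multiplicative subgroup $H$ of $S$ has exponent dividing $q$. So for $m \in \Z_q^k$ and $t \in H^k$ we can form the element $t^m = t_1^{m_1} \cdots t_k^{m_k}$ of $H$. Each finite multiset $\nu$ of elements of $\Z_q^k$ defines a function
$$\Phi_\nu : H^k \to S, \qquad t \mapsto \sum_{m \in \nu} t^m.$$
Let $g_H(k)$ be the number of functions which arise in this way.

\begin{lemma}\label{lemma_reduction}
We have
$$\log f_{UT_2(S)}(k) \ = \ O\Bigl(k^3 + k^2 \sum_H \log g_H(k)\Bigr),$$
where $H$ ranges over the maximal multiplicative subgroups of $S$.
\end{lemma}
\begin{proof}
For a word $u$ over $[k]$ and $x \in S^k$, write $|u|_j$ for the number of occurrences of $j$ in $u$, and $x^u = \prod_j x_j^{|u|_j}$. There are at most $(2q)^k$ functions of the form $x \mapsto x^u$. If we substitute $\ut{x_i}{z_i}{y_i}$ for each letter $i$, a word $w$ takes the value
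$$\begin{pmatrix} x^w & \sum_i z_i F_i^w(x,y) \\ 0 & y^w \end{pmatrix}, \qquad \textrm{ where } \ F_i^w(x,y) = \sum_{w = uiv} x^u y^v.$$
(The $F_i^w$ are the coefficients of the edges in the quiver representation of \cite[Section~2]{Kambites}.) It suffices to bound the number of functions $F_i^w$.

Define the \textit{type} of a factorisation $w = uiv$ to be the list of the $2k$ numbers $\min(|u|_j,q)$ and $\min(|v|_j,q)$. Each of these changes monotonically as the occurrence of $i$ moves to the right, so at most $2qk+1$ types occur for given $w$ and $i$.

Fix a type, let $w = u_0 i v_0$ be its leftmost factorisation, and let $J$ be the set of $j$ with $|u_0|_j \geq q$ and $|v_0|_j \geq q$. For any $w = uiv$ of this type, put $m_j = |u|_j - |u_0|_j = |v_0|_j - |v|_j \geq 0$. Then $m_j = 0$ for $j \notin J$, while $|v|_j \geq q$ for $j \in J$. Hence
$$x^u y^v \ = \ x^{u_0} y^{v_0} \prod_{j \in J} (x_j y_j^{q-1})^{m_j}.$$
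The idempotent $e = \prod_{j \in J} (x_j y_j)^q$ fixes $x^{u_0} y^{v_0}$. Put $t_j = e x_j y_j^{q-1}$ for $j \in J$, and $t_j = e$ otherwise. Since $et_j = t_j$ and $t_j^q = e$, all the $t_j$ lie in the maximal subgroup $H$ with identity $e$. So the terms of this type sum to $x^{u_0} y^{v_0} \Phi_\nu(t)$, where $\nu$ is the multiset of vectors $m$, reduced modulo $q$.

Now $H$ and $t$ depend only on $J$, $x$ and $y$. So, as a function of $(x,y)$, the sum is determined by the monomial function $x^{u_0}y^{v_0}$, the set $J$, and the functions defined by $\nu$ on the various maximal subgroups. This leaves at most $(2q)^{2k} 2^k \prod_H g_H(k)$ possibilities, and therefore
$$f_{UT_2(S)}(k) \ \leq \ (2q)^k \Bigl(1 + (2q)^{2k} 2^k \prod_H g_H(k)\Bigr)^{k(2qk+1)}. \qedhere$$
\end{proof}

\begin{example}
If the multiplicative subgroups of $S$ are trivial then $g_H(k) \leq |S|$, so $UT_2(S)$ has log-polynomial free spectrum. This applies to the Boolean semiring $\mathbb{B}$ and to the field $\F_2$.
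\end{example}

\section{Bilinear Maps and Balanced Rectangles}\label{sec_rectangles}

In this section we fix an integer $q \geq 2$, and all groups are finite and abelian of exponent dividing $q$. For a probability measure $\mu$ on such a group we write $\|\mu\|^2 = \sum_x \mu(x)^2$ and
$$\ent(\mu) \ = \ -\log \|\mu\|^2.$$
We denote convolution by $*$, put $\tilde\mu(x) = \mu(-x)$, and call $\mu$ \textit{symmetric} if $\tilde\mu = \mu$. By the triangle inequality, convolving with a probability measure never decreases $\ent$.

We need two published results.
\begin{itemize}
\item \textit{The weighted Balog--Szemer\'edi--Gowers lemma} of Bourgain and Gamburd; see \cite[Section~1.4]{Tao}. There is an absolute constant $C_1$ with the following property. If $\mu$ is a symmetric probability measure, $K \geq 2$ and $\|\mu * \mu\| \geq K^{-1}\|\mu\|$, then there are a set $A$ and an element $x$ with
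$$|A+A| \leq K^{C_1}|A|, \qquad |A| \leq K^{C_1}\|\mu\|^{-2}, \qquad \mu(x+A) \geq K^{-C_1}.$$
\item \textit{The polynomial Freiman--Ruzsa theorem} \cite[Theorem~1.1]{GGMT}. There is a constant $C_2$, depending only on $q$, such that every non-empty set $A$ with $|A+A| \leq K|A|$ is covered by at most $(2K)^{C_2}$ cosets of a subgroup of order at most $|A|$.
\end{itemize}
Applying the first with $K = 2^{\Delta/2}$, and then the second to the resulting set, gives the following.

\begin{lemma}\label{lemma_flatten}
There is a constant $C \geq 1$, depending only on $q$, with the following property. Let $\mu$ be a symmetric probability measure on a group $Q$, let $\Delta \geq 2$, and suppose $\ent(\mu * \mu) \leq \ent(\mu) + \Delta$. Then $Q$ has a subgroup $Q'$ with $\log |Q'| \leq \ent(\mu) + C\Delta$, some coset of which has measure at least $2^{-C\Delta}$.
\end{lemma}

Let $\widehat{W}$ denote the group of complex characters of $W$. For probability measures $\alpha$ on $W$ and $\beta$ on $\widehat{W}$, put
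$$b(\alpha,\beta) \ = \ \sum_{x \in W} \sum_{y \in \widehat{W}} \alpha(x)\beta(y)\,y(x).$$
The next lemma is the source of the power saving.

\begin{lemma}\label{lemma_concentrate}
For each $\epsilon > 0$ there are $\eta \in (0,\frac14]$ and $d_0$ such that the following holds. Suppose $d = \log|W| \geq d_0$ and $b(\alpha * \tilde\alpha, \beta * \tilde\beta) \geq \epsilon$. Then, for some real $r \geq \sqrt{d}$, one of $\alpha$ and $\beta$ gives measure at least $2^{-rd^{-\eta}}$ to a coset of a subgroup of index $2^r$.
\end{lemma}
\begin{proof}
Put $\alpha_0 = \alpha * \tilde\alpha$ and $\alpha_{j+1} = \alpha_j * \alpha_j$, and define $\beta_j$ similarly. These measures are symmetric, so their Fourier transforms are real. By convexity, for any probability measure $\beta'$ on $\widehat{W}$,
$$b(\alpha_{j+1},\beta') \ = \ \sum_y \beta'(y)\, \widehat{\alpha_j}(y)^2 \ \geq \ b(\alpha_j,\beta')^2.$$
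The same holds in the second argument, so $b(\alpha_j,\beta_j) \geq \epsilon^{4^j}$. On the other hand, the Cauchy--Schwarz inequality and Parseval's identity give $b(\alpha_j,\beta_j) \leq |W|^{1/2} \|\alpha_j\| \|\beta_j\|$. Take $\ell = \lfloor \frac14 \log d \rfloor$, so that $4^\ell \leq \sqrt{d}$. For large $d$ we obtain
$$\ent(\alpha_\ell) + \ent(\beta_\ell) \ \leq \ d + 2\sqrt{d}\,\log(1/\epsilon) \ \leq \ \tfrac65 d.$$
By symmetry we may assume that $\ent(\alpha_\ell) \leq \frac35 d$.

Let $C$ be as in Lemma~\ref{lemma_flatten}, and put $\gamma = 1/(16C)$ and $\theta_j = \frac35 (1-\gamma)^{\ell-j}$. For $j = \ell, \ell-1, \dots, 0$ we shall construct a quotient $Q_j$ of $W$ such that, writing $r_j = \log|Q_j|$,
\begin{equation}\label{eq_descent}
r_j \geq 4^{j-\ell} d \qquad \textrm{ and } \qquad \ent(\textrm{image of $\alpha_j$ on $Q_j$}) \leq \theta_j r_j.
\end{equation}
We start with $Q_\ell = W$. Suppose $Q_j$ has been constructed, with $j \geq 1$. Let $\mu$ be the image of $\alpha_{j-1}$ on $Q_j$, so that $\ent(\mu) \leq \ent(\mu * \mu) \leq \theta_j r_j$. Put $\Delta = \gamma\theta_j r_j$. Since $r_j \geq \sqrt{d}$ and $\theta_j \geq \frac35 2^{-\ell} \geq \frac35 d^{-1/4}$, we have $\Delta \geq 2$ when $d$ is large.

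If $\ent(\mu) \leq \theta_j r_j - \Delta$ we can take $Q_{j-1} = Q_j$. Otherwise $\ent(\mu * \mu) \leq \ent(\mu) + \Delta$, and Lemma~\ref{lemma_flatten} provides a subgroup $Q'$ of $Q_j$ with
$$\log|Q'| \ \leq \ (1 + C\gamma)\theta_j r_j \ \leq \ \tfrac34 r_j.$$
Take $Q_{j-1} = Q_j/Q'$, so that $r_{j-1} \geq r_j/4$. The image of $\mu$ on $Q_{j-1}$ has a point of measure at least $2^{-C\Delta}$, so its value of $\ent$ is at most
$$2C\Delta \ \leq \ 8C\gamma\,\theta_j r_{j-1} \ = \ \tfrac12 \theta_j r_{j-1} \ \leq \ \theta_{j-1} r_{j-1}.$$
In both cases \eqref{eq_descent} holds for $j-1$.

Finally let $\overline\alpha$ be the image of $\alpha$ on $Q_0$. Since $\alpha_0 = \alpha * \tilde\alpha$, we have $\ent(\overline\alpha) \leq \theta_0 r_0$, so $\max_x \overline\alpha(x) \geq \|\overline\alpha\|^2 \geq 2^{-\theta_0 r_0}$. Moreover $r_0 \geq \sqrt{d}$ and $\theta_0 \leq \frac35 2^{-\gamma\ell} \leq d^{-\gamma/4}$. The lemma follows with $r = r_0$ and $\eta = \gamma/4$.
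\end{proof}

Now fix a group $H$, written multiplicatively. A \textit{rectangle} is a set $R = P \times X$, where $P \subseteq \Z_q^k$ and $X \subseteq H^k$ are non-empty. We view it as a matrix with rows $m \in P$, columns $t \in X$ and entries $t^m \in H$. We call $R$ \textit{balanced} if its entries form a coset of a subgroup of $H$, and each element of that coset occupies at least a proportion $1/(2|H|)$ of the positions.

\begin{theorem}\label{thm_partition}
There is $\delta > 0$, depending only on $q$ and $H$, such that for all large $k$ every rectangle can be partitioned into at most $2^{k^{1-\delta}}$ balanced rectangles.
\end{theorem}
\begin{proof}
Let $R = P \times X$ be a rectangle and $\chi$ a character of $H$. Let $U \leq \Z_q^k$ be generated by the differences of elements of $P$, and $V \leq H^k$ by the quotients of elements of $X$. Factoring out the two kernels of the pairing $(m,t) \mapsto \chi(t^m)$ on $U \times V$ turns $U$ into a group $W$, and $V$ into $\widehat{W}$. Put $d_\chi(R) = \log|W|$. Since $|W|$ is the number of distinct rows of the matrix $(\chi(t^m))_{m \in U, t \in V}$, this quantity does not increase on passing to a subrectangle.

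Let $a(R)$ be the number of characters of $H$ which are not constant on the entries of $R$. Take $\eta$ from Lemma~\ref{lemma_concentrate} with $\epsilon = (2|H|)^{-4}$, and put
$$\theta = k^{-\eta/2}, \qquad \Lambda = q^2 4^{\sqrt{k}}, \qquad \Psi(R) = \Lambda^{a(R)} \prod_\chi 2^{2\theta d_\chi(R)}.$$
We claim that, if $k$ is large, every rectangle $R$ has a partition into at most $\Psi(R)(1 + \ln|R|)$ balanced rectangles. Since $a(R) \leq |H|$, $d_\chi(R) \leq k \log q$ and $\ln|R| = O(k)$, this proves the theorem with any $\delta < \eta/2$.

We use induction on $|R|$, and may suppose that $R$ is not balanced. Let $L$ be the subgroup generated by the quotients of entries of $R$, so that the entries lie in one coset of $L$. Suppose that $|\E\, \chi(t^m)| < 1/(2|H|)$ for every character $\chi$ of $H$ which is non-trivial on $L$, the mean being taken over $R$. By Fourier inversion on $L$, every element of the coset then has frequency at least $1/(2|L|)$, so $R$ is balanced. Hence there is a character $\chi$, not constant on the entries, with
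\begin{equation}\label{eq_bias}
|\E\, \chi(t^m)| \ \geq \ 1/(2|H|).
\end{equation}
Put $d = d_\chi(R)$ and choose $(m_0,t_0) \in R$. The maps $m \mapsto m - m_0$ and $t \mapsto t/t_0$ send $P$ into $W$ and $X$ into $\widehat{W}$.

Suppose first that $d < \sqrt{k}$. Split the rows according to their image in $W$ and the value of $\chi(t_0^m)$, and the columns according to their image in $\widehat{W}$ and the value of $\chi(t^{m_0})$. This gives at most $\Lambda$ rectangles. The character $\chi$ is constant on the entries of each, because
$$t^m \ = \ (t/t_0)^{m-m_0} \; t_0^m \; t^{m_0} \; t_0^{-m_0}.$$
So each is smaller than $R$ and has a value of $\Psi$ at most $\Psi(R)/\Lambda$. The claim for $R$ follows by induction.

Now suppose that $d \geq \sqrt{k}$. Let $\alpha$ and $\beta$ be the images on $W$ and $\widehat{W}$ of the uniform measures on $P$ and $X$. Choosing $m, m' \in P$ and $t, t' \in X$ independently, two applications of the Cauchy--Schwarz inequality give
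$$|\E\, \chi(t^m)|^4 \ \leq \ \E\, \chi\bigl((t/t')^{m-m'}\bigr) \ = \ b(\alpha * \tilde\alpha, \beta * \tilde\beta).$$
By \eqref{eq_bias}, Lemma~\ref{lemma_concentrate} applies. It yields some $r \geq k^{1/4}$ and a coset of a subgroup of index $2^r$, in either $W$ or $\widehat{W}$. Let $R_1$ be the subrectangle formed by the rows, or the columns, which map into that coset. Then
$$|R_1| \geq 2^{-\theta r}|R| \qquad \textrm{ and } \qquad d_\chi(R_1) \leq d - r.$$
In particular $R_1 \neq R$, and $R_2 = R \setminus R_1$ is also a rectangle. Since $\theta r \geq k^{1/8}$, for large $k$ we have $1 + \ln|R| \leq 2^{\theta r}$. By induction, $R_1$ can be partitioned into at most
$$2^{-2\theta r}\Psi(R)(1 + \ln|R|) \ \leq \ 2^{-\theta r}\Psi(R)$$
balanced rectangles. Also $\ln|R_2| \leq \ln|R| - 2^{-\theta r}$, so $R_2$ can be partitioned into at most $\Psi(R)(1 + \ln|R| - 2^{-\theta r})$ of them. Adding the two bounds proves the claim.
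\end{proof}

A \textit{matching vector family} of size $N$ in $\Z_q^k$ is a list of pairs of vectors $(u_i,v_i)$, for $i \in [N]$, such that $u_i \cdot v_j = 0$ exactly if $i=j$.

\begin{corollary}\label{cor_matching}
Let $m_1, \dots, m_N \in \Z_q^k$ and $t_1, \dots, t_N \in H^k$. Suppose that for each $j$ there are at most $q$ indices $i$ with $t_j^{m_i} = t_j^{m_j}$. Then $N = O(2^{k^{1-\delta}})$, with $\delta$ as in Theorem~\ref{thm_partition}. In particular, a matching vector family in $\Z_q^k$ has size $O(2^{k^{1-\delta}})$ for some $\delta > 0$ depending only on $q$.
\end{corollary}
\begin{proof}
At the cost of dividing $N$ by $|H|$, we may assume that all the $t_j^{m_j}$ equal the same element $h$. Then no vector occurs more than $q$ times among the $m_i$, or among the $t_j$. Dividing $N$ by a further $q^2$, we may assume that the $m_i$ are distinct and so are the $t_j$.

Apply Theorem~\ref{thm_partition} to the rectangle with these rows and columns. Each column contains $h$ at most $q$ times. A balanced subrectangle which contains $h$ therefore has at most $2q|H|$ rows, and so at most $2q|H|$ of the positions $(m_j,t_j)$. This proves the first statement. The second is the case where $H$ is cyclic of order $q$.
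\end{proof}

\section{The $2 \times 2$ Case}\label{sec_two}

We return to a finite commutative semiring $S$, with $q$ as in Section~\ref{sec_spectra}. For a subset $B$ of a multiplicative subgroup of $S$, put
$$\eps_B \ = \ q \sum_{h \in B} h.$$
Then $\eps_B + \eps_B = \eps_B$, and $\eps_B + qh = \eps_B$ for all $h \in B$. So $\eps_B$ and the elements $\eps_B + h$, for $h \in B$, generate under addition an abelian group $D_B$. Its identity is $\eps_B$ and its exponent divides $q$.

If $L$ is a multiplicative subgroup with identity $e$, then multiplication by $L$ fixes $\eps_L$ and makes $D_L$ a $\Z[L]$-module. The set
$$G_L \ = \ \left\lbrace \ut{h}{s}{e} \ \middle| \ h \in L, \ s \in D_L \right\rbrace$$
is a subgroup of $UT_2(S)$, isomorphic to $D_L \rtimes L$. Let $I_L$ be the augmentation ideal of $\Z[L]$. Then $I_L^j D_L$ lies in the $(j+1)$st term of the lower central series of $G_L$. Hence $I_L^c D_L = 0$ whenever $G_L$ is nilpotent of class at most $c$.

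\begin{lemma}\label{lemma_polynomial}
Let $H$ be a multiplicative subgroup of $S$ and $B \subseteq H$. Let $P \times X$ be a rectangle whose entries form a coset $h_0 L$ contained in $B$, and suppose that $G_L$ is nilpotent of class at most $c$. Then the functions
$$X \to D_B, \qquad t \mapsto \eps_B + t^m \qquad (m \in P)$$
all lie in a subgroup of $D_B^X$ with at most $(k+1)^c$ generators.
\end{lemma}
\begin{proof}
Let $\psi : \Z[L] \to D_B$ be the additive morphism with $\psi(l) = \eps_B + h_0 l$ for $l \in L$. Since $h_0L \subseteq B$ we have $\eps_B + h_0\eps_L = \eps_B$. So $\psi$ is the composite of the two morphisms
$$\Z[L] \to D_L, \ \ \xi \mapsto \xi \cdot (\eps_L + e) \qquad \textrm{ and } \qquad D_L \to D_B, \ \ s \mapsto \eps_B + h_0 s,$$
where $e$ is the identity of $L$. It follows that $\psi$ vanishes on $I_L^c$.

Choose $m_0 \in P$. The subgroup of $\Z_q^k$ generated by the differences of elements of $P$ has a generating set $v_1, \dots, v_k$. For $t \in X$, the elements $l_0(t) = h_0^{-1} t^{m_0}$ and $l_i(t) = t^{v_i}$ all lie in $L$. Given $m \in P$, write $m = m_0 + \sum_i a_i v_i$ with the $a_i$ non-negative integers. Then $h_0^{-1} t^m = l_0(t) \prod_i l_i(t)^{a_i}$, so the binomial theorem in $\Z[L]$ gives
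$$\eps_B + t^m \ = \sum_{b_1 + \dots + b_k < c} \ \prod_{i=1}^k \binom{a_i}{b_i} \; \psi\Bigl( l_0(t) \prod_{i=1}^k (l_i(t) - e)^{b_i} \Bigr).$$
The binomial coefficients do not depend on $t$, and the values of $\psi$ do not depend on $m$. There are at most $(k+1)^c$ terms.
\end{proof}

\begin{proposition}\label{prop_count}
Let $H$ be a multiplicative subgroup of $S$ such that $G_L$ is nilpotent for every $L \leq H$. Then there is $\delta > 0$ such that $\log g_H(k) \leq 2^{k^{1-\delta}}$ for all large $k$.
\end{proposition}
\begin{proof}
Let $c \geq 1$ bound the nilpotency classes, and let $T = 2^{k^{1-\delta_0}}$ be the bound from Theorem~\ref{thm_partition}. For a multiset $\nu$, a vector $t \in H^k$ and an element $h \in H$, let $n_\nu(t,h)$ be the number of $m \in \nu$, counted with multiplicity, for which $t^m = h$.

Given $\nu$, choose a minimal submultiset $\nu_0 = \lbrace m_1, \dots, m_N \rbrace$ such that
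$$\min(n_{\nu_0}(t,h), q) \ = \ \min(n_\nu(t,h), q) \qquad \textrm{ for all $t$ and $h$}.$$
By minimality, for each $j$ there is a vector $t_j$ with $n_{\nu_0}(t_j, t_j^{m_j}) \leq q$. Corollary~\ref{cor_matching} gives $N = O(T)$, so there are only $2^{O(kT)}$ possibilities for $\nu_0$.

Now fix $\nu_0$, and define
$$B(t) = \lbrace h \in H \mid n_{\nu_0}(t,h) \geq q \rbrace, \qquad P = \lbrace m \mid t^m \in B(t) \textrm{ for all } t \in H^k \rbrace.$$
By the choice of $\nu_0$, every element of the remainder $\nu - \nu_0$ lies in $P$. Also $\Phi_{\nu_0}(t) + \eps_{B(t)} = \Phi_{\nu_0}(t)$, since each $h \in B(t)$ occurs at least $q$ times in the sum $\Phi_{\nu_0}(t)$. Hence
$$\Phi_\nu(t) \ = \ \Phi_{\nu_0}(t) + \sum_{m \in \nu - \nu_0} \bigl( \eps_{B(t)} + t^m \bigr).$$
So $\Phi_\nu$ is determined by $\nu_0$ together with an element of the subgroup $\Gamma$ of $\prod_t D_{B(t)}$ generated by the functions $\rho_m : t \mapsto \eps_{B(t)} + t^m$, for $m \in P$.

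It remains to bound $|\Gamma|$, and we may assume that $P$ is non-empty. For each $B \subseteq H$ let $X_B = \lbrace t \mid B(t) = B \rbrace$ and, if this is non-empty, partition $P \times X_B$ into at most $T$ balanced rectangles. The entries of each form a coset contained in $B$, so Lemma~\ref{lemma_polynomial} applies to it. Each $\rho_m$ is the sum of its restrictions to the rectangles which meet row $m$, where a restriction is extended by identity elements in the other columns. Thus $\Gamma$ is contained in an abelian group of exponent dividing $q$ with at most $2^{|H|}(k+1)^c T$ generators.

Altogether $\log g_H(k) = O((k+1)^c T)$, and any $\delta < \delta_0$ will do.
\end{proof}

We can now decide which triangular matrix monoids have free objects of the largest possible order of growth.

\begin{theorem}\label{thm_dichotomy}
Let $S$ be a finite commutative semiring, let $n \geq 2$, and let $f$ be the free spectrum of $UT_n(S)$. The following are equivalent:
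\begin{itemize}
\item[(i)] $f$ is not doubly exponential;
\item[(ii)] $n=2$ and every subgroup of $UT_2(S)$ is nilpotent;
\item[(iii)] $n=2$ and $G_L$ is nilpotent for every multiplicative subgroup $L$ of $S$;
\item[(iv)] there is $\delta > 0$ such that $f(k) \leq 2^{2^{k^{1-\delta}}}$ for all large $k$.
\end{itemize}
\end{theorem}
\begin{proof}
Proposition~\ref{prop_three} and Neumann's theorem show that (i) implies (ii). Clearly (ii) implies (iii), and (iv) implies (i). Finally, (iii) implies (iv) by Lemma~\ref{lemma_reduction} and Proposition~\ref{prop_count}, after decreasing $\delta$ slightly to absorb the polynomial factors.
\end{proof}

\begin{remark}
If $S$ is a finite field and $L$ is its multiplicative group, then $G_L$ is the affine group of $S$, which is nilpotent only if $|S|=2$. So among the monoids $UT_n(S)$ with $n \geq 2$ and $S$ a finite field, $UT_2(\F_2)$ has log-polynomial free spectrum and all the others have doubly exponential free spectrum. Intermediate growth requires more general semirings.
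\end{remark}

\section{Applications}\label{sec_applications}

We first construct the monoid promised in the introduction. Let $A = \lbrace 0,1,2 \rbrace$ be the quotient of the semiring of natural numbers by the relation $1=3$. It records whether a number is zero, odd, or even and positive. Let $C_3$ be a cyclic group of order $3$ with generator $g$, and consider the $27$-element group semiring $A[C_3]$. The \textit{support} of an element is the set of group elements with non-zero coefficient.

The eight elements with full support form a set which is closed under adding any element, and under multiplying by any non-zero element. Identifying them with a single element $\infty$ therefore gives a commutative semiring $S_{20}$ with $20$ elements. Let
$$M \ = \ \left\lbrace \ut{h}{s}{1} \ \middle| \ h \in C_3, \ s \in S_{20} \right\rbrace \ \subseteq \ UT_2(S_{20}).$$

\begin{theorem}\label{thm_intermediate}
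The monoid $M$ is an inverse monoid with $60$ elements, all of whose subgroups are abelian. There is $\delta > 0$ such that, for all large $k$,
$$2^{2^{\sqrt{k}}} \ \leq \ f_M(k) \ \leq \ f_{UT_2(S_{20})}(k) \ \leq \ 2^{2^{k^{1-\delta}}}.$$
In particular, both $M$ and $UT_2(S_{20})$ have intermediate free spectrum.
\end{theorem}
\begin{proof}
Since $3s = s$ for all $s$, the additive monoid of $S_{20}$ is a commutative inverse monoid. So $M$, being its semidirect product with the group $C_3$, is an inverse monoid. In a subgroup of $M$ all the corner entries have the same support, and the upper left entries stabilise it. If this support has one or two elements then its stabiliser is trivial, and the subgroup embeds in the additive monoid. Otherwise the corner entry is constantly $0$ or $\infty$, and the subgroup embeds in $C_3$. In either case it is abelian.

For the upper bound we check condition (iii) of Theorem~\ref{thm_dichotomy}. An element whose support has at least two elements has square $\infty$. It follows that the only non-trivial multiplicative subgroups of $S_{20}$ are $C_3$ and $2C_3$. For these we have $\eps_L = \infty$, so $D_L$ is trivial. Thus for every $L$ one of $L$ and $D_L$ is trivial, and $G_L$ is abelian.

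For the lower bound we use $r^2+1$ letters, namely $y$ and $x_{ij}$ for $i,j \in [r]$. For $u \in \F_3^r$ define words
$$p_u = \prod_{i,j} x_{ij}^{u_i u_j} \qquad \textrm{ and } \qquad w_u = p_u \, y \, p_u^2,$$
with the exponents $u_iu_j$ taken in $\lbrace 0,1,2 \rbrace$. For $v \in \F_3^r$ let $\sigma_v$ be the substitution
$$x_{ij} \mapsto \ut{g^{v_i v_j}}{0}{1}, \qquad y \mapsto \ut{1}{1}{1}.$$
Put $\kappa_u(v) = (u \cdot v)^2$, which is $0$ if $u \cdot v = 0$ and $1$ otherwise. Then $\sigma_v(p_u) = \diag(g^{\kappa_u(v)},1)$, so $\sigma_v(w_u)$ has ones on the diagonal and corner entry $g^{\kappa_u(v)}$.

For $U \subseteq \F_3^r$ let $w_U = \prod_{u \in U} w_u$. The corner entry of $\sigma_v(w_U)$ is $\sum_{u \in U} g^{\kappa_u(v)}$. Its support is contained in $\lbrace 1,g \rbrace$, so it is not $\infty$, and its coefficient of $g$ determines the parity of $\sum_{u \in U} \kappa_u(v)$. The word function of $w_U$ therefore determines $\sum_{u \in U} \kappa_u$, as a function from $\F_3^r$ to $\F_2$.

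Let $\omega \in \F_4$ be a primitive cube root of unity. In characteristic $2$ we have
$$\kappa_u(v) \ = \ \omega^{u \cdot v} + \omega^{-u \cdot v}.$$
Distinct characters are linearly independent. So if we choose one vector from each pair $\pm u \neq 0$, the resulting $(3^r-1)/2$ functions $\kappa_u$ are linearly independent over $\F_2$. Distinct sets $U$ of chosen vectors give distinct word functions, whence $\log f_M(r^2+1) \geq (3^r-1)/2$. Now take $r = \lfloor \sqrt{k-1} \rfloor$.
\end{proof}

Intermediate growth also occurs over idempotent semirings, where the free objects lie in a semidirect product of a semilattice with a commutative monoid \cite[Section~3]{Kambites}.

\begin{example}\label{example_idempotent}
Let $S = \mathbb{B}[C_6]$ be the semiring of subsets of a cyclic group $\langle g \rangle$ of order $6$. Since addition is idempotent, every $D_L$ is trivial, so the bound in Theorem~\ref{thm_dichotomy}(iv) holds for $UT_2(S)$.

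Now let $(u_i,v_i)$, for $i \in [N]$, be a matching vector family in $\Z_6^k$. For $u \in \Z_6^k$ put $p_u = x_1^{u(1)} \cdots x_k^{u(k)}$, and for $I \subseteq [N]$ put $w_I = \prod_{i \in I} p_{u_i}\, y\, p_{u_i}^5$. Substitute $\diag(g^{v_j(l)},1)$ for each $x_l$, and $\ut{1}{1}{1}$ for $y$. The corner entry of the value of $w_I$ is the set $\lbrace g^{u_i \cdot v_j} \mid i \in I \rbrace$, which contains $1$ exactly if $j \in I$. Hence
$$\log f_{UT_2(S)}(k+1) \ \geq \ N.$$
Grolmusz \cite{Grolmusz} constructed such families with $\log N \geq c(\log k)^2/\log\log k$ for some $c>0$, so $UT_2(S)$ has intermediate free spectrum. The inequality also shows that any upper bound for this free spectrum is an upper bound for matching vector families.
\end{example}

By Theorem~\ref{thm_dichotomy}, nilpotent subgroups are enough to prevent doubly exponential growth in $UT_2(S)$. Our last result shows that for finite monoids in general even abelian subgroups and commuting idempotents are not enough.

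Let $\Omega = \lbrace 1,2,3,4 \rbrace \times \Z_3$. Define partial permutations of $\Omega$, acting on the right, by the following rules for all $z \in \Z_3$; they are undefined at the points not listed.
\begin{align*}
a &: \quad (1,z) \leftrightarrow (2,z), \qquad (3,z) \leftrightarrow (4,z); \\
b &: \quad (1,z) \mapsto (1,z), \qquad (2,z) \mapsto (3,z); \\
c &: \quad (1,z) \mapsto (1,z), \qquad (4,z) \mapsto (4,z+1).
\end{align*}
Let $\mathcal{N}$ be the inverse monoid which they generate.

\begin{theorem}\label{thm_seif}
The monoid $\mathcal{N}$ lies in $\mathbf{EDA}$ and all its subgroups are abelian, but $f_{\mathcal{N}}(k+3) \geq 3^{2^k-1}$ for all $k \geq 1$. Hence Seif's conjecture is false.
\end{theorem}
\begin{proof}
The idempotents of an inverse monoid form a semilattice, so $\mathcal{N}$ lies in $\mathbf{EDA}$.

Every element of $\mathcal{N}$ commutes with translation of the second coordinate. So a subgroup $G$ consists of permutations of a set $Y \times \Z_3$, and is obtained from words in $a$, $b^{\pm1}$ and $c^{\pm1}$ which are defined on all of that set. If $|Y| \leq 1$ then $G$ embeds in $\Z_3$. If $|Y| \geq 3$ then the words can use only $a$, so $|G| \leq 2$.

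Suppose $|Y|=2$, and follow the ordered pair of first coordinates as a word is read. The letter $a$ exchanges $(1,4)$ with $(2,3)$. The letters $c^{\pm1}$ fix $(1,4)$ and are undefined on $(2,3)$, while $b^{\pm1}$ are undefined on both. So if $Y$ is $\lbrace 1,4 \rbrace$ or $\lbrace 2,3 \rbrace$ then $G$ fixes first coordinates, and embeds in $\Z_3^2$. For any other $Y$, since the generators are injective and closed under inversion, the set $\lbrace 1,4 \rbrace$ is never reached. Then $c^{\pm1}$ cannot be used, second coordinates are unchanged, and $|G| \leq 2$. Thus every subgroup is abelian.

For $u \in \lbrace 1,a \rbrace$, consider the element
$$u\,b\,u \cdot c \cdot u\,b^{-1}u.$$
If $u=1$ it fixes $(1,z)$. If $u=a$ then the first factor takes $(1,z)$ to $(4,z)$, the second takes this to $(4,z+1)$, and the third takes this to $(1,z+1)$.

Now use letters $x_1, \dots, x_k, y_1, y_2, y_3$. For non-empty $I \subseteq [k]$ put $x_I = \prod_{i \in I} x_i$ and
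$$w_I \ = \ x_I\, y_1\, x_I \; y_2 \; x_I\, y_3\, x_I.$$
For $v \in \lbrace 0,1 \rbrace^k$, substitute $a^{v_i}$ for $x_i$, and $b$, $c$, $b^{-1}$ for $y_1$, $y_2$, $y_3$. Then $w_I$ sends $(1,z)$ to $(1, z + \pi_I(v))$, where $\pi_I(v) \in \lbrace 0,1 \rbrace$ is the parity of $\sum_{i \in I} v_i$. Over $\F_3$ we have $\pi_I = (1 - \chi_I)/2$, where $\chi_I(v) = (-1)^{\sum_{i \in I} v_i}$. The characters $\chi_I$, together with the constant $1$, are linearly independent, and hence so are the $2^k-1$ functions $\pi_I$. So the words $\prod_I w_I^{e_I}$, with $e_I \in \lbrace 0,1,2 \rbrace$, induce distinct word functions.
\end{proof}

\begin{remark}
Two questions remain open. We have not determined the exponent in Theorem~\ref{thm_intermediate}: the lower and upper limits of $\log\log\log f_M(k)/\log k$ lie in $[\frac12,1)$, but we do not know whether they equal $\frac12$. Nor do we have a criterion which separates the log-polynomial from the intermediate cases among the monoids of Theorem~\ref{thm_dichotomy}(ii).
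\end{remark}

\begin{thebibliography}{99}

\bibitem{BST} D.~A.~M. Barrington, H.~Straubing and D.~Th\'erien. Non-uniform automata over groups. \textit{Inform. and Comput.} 89 (1990), 109--132.

\bibitem{Bennett} C.~H. Bennett. Logical reversibility of computation. \textit{IBM J. Res. Develop.} 17 (1973), 525--532.

\bibitem{BLR} E.~Ben-Sasson, S.~Lovett and N.~Ron-Zewi. An additive combinatorics approach relating rank to communication complexity. \textit{J. ACM} 61 (2014), Article 22.

\bibitem{BDL} A.~Bhowmick, Z.~Dvir and S.~Lovett. New bounds for matching vector families. \textit{SIAM J. Comput.} 43 (2014), 1654--1683.

\bibitem{DJK} L.~Daviaud, M.~Johnson and M.~Kambites. Identities in upper triangular tropical matrix semigroups and the bicyclic monoid. \textit{J. Algebra} 501 (2018), 503--525.

\bibitem{Dolinka} I.~Dolinka. On free spectra of finite completely regular semigroups and monoids. \textit{J. Pure Appl. Algebra} 213 (2009), 1979--1990.

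\bibitem{GGMT} W.~T. Gowers, B.~Green, F.~Manners and T.~Tao. Marton's conjecture in abelian groups with bounded torsion. arXiv:2404.02244.

\bibitem{Grolmusz} V.~Grolmusz. Superpolynomial size set-systems with restricted intersections mod 6 and explicit Ramsey graphs. \textit{Combinatorica} 20 (2000), 71--85.

\bibitem{Higman} G.~Higman. The orders of relatively free groups. In \textit{Proc. Internat. Conf. Theory of Groups (Canberra, 1965)}, Gordon and Breach, 1967, 153--165.

\bibitem{HLV} X.~Hu, Y.~Luo and M.~Volkov. Laws for triangular matrices. arXiv:2608.28657.

\bibitem{JF} M.~Johnson and P.~Fenner. Identities in unitriangular and gossip monoids. \textit{Semigroup Forum} 98 (2019), 338--354.

\bibitem{Kambites} M.~Kambites. Free objects in triangular matrix varieties and quiver algebras over semirings. arXiv:1904.06094.

\bibitem{Neumann} P.~M. Neumann. Some indecomposable varieties of groups. \textit{Quart. J. Math. Oxford} 14 (1963), 46--50.

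\bibitem{Seif} S.~Seif. Monoids with sub-log-exponential free spectra. \textit{J. Pure Appl. Algebra} 212 (2008), 1162--1174.

\bibitem{Tao} T.~Tao. \textit{Expansion in Finite Simple Groups of Lie Type}. Graduate Studies in Mathematics 164, American Mathematical Society, 2015.

\bibitem{TT} P.~Tesson and D.~Th\'erien. Monoids and computations. \textit{Internat. J. Algebra Comput.} 14 (2004), 801--816.

\end{thebibliography}

\end{document}
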